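\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[Similarity of holomorphic matrices in all dimensions]{Local versus global similarity of holomorphic matrices in all dimensions}
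\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Consider a complex space $X$ and two holomorphic maps $A,B:X\to\Mat_n$, where $\Mat_n$ stands for the complex $n\times n$ matrices. Complex spaces are assumed to be reduced, second countable and finite-dimensional.

\begin{defn}
An {\bf intertwiner} on $U\subseteq X$ is a map $H:U\to\Mat_n$ with $HB=AH$. We call $A$ and $B$ {\bf holomorphically similar} on an open set $U$ if some holomorphic intertwiner on $U$ has invertible values. They are {\bf locally holomorphically similar} if such sets cover $X$.

The {\bf similarity number} $\sigma(A,B)$ is the least $k$ for which there are holomorphic intertwiners $H_1,\dots,H_k$ on all of $X$ such that, for each $\xi\in X$, some linear combination of $H_1(\xi),\dots,H_k(\xi)$ is invertible.
\end{defn}

Thus $\sigma(A,B)=1$ means holomorphic similarity on $X$. R.~Guralnick \cite{Gu} showed that this follows from local holomorphic similarity when $X$ is an open Riemann surface. J.~Leiterer \cite{Le1} extended the result to all one-dimensional Stein spaces; other proofs are in \cite{Le2}, \cite{Le3} and \cite[Theorem 6.14.9]{Fc2}. In higher dimensions, \cite{Le1} and \cite{Le2} obtain a holomorphic similarity under the assumption that a global one, for instance of class $\mathcal C^\infty$, is already given. Our first theorem assumes local similarity only. Its case $d=1$ is Leiterer's theorem.

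\begin{thm}\label{main}
Let $X$ be a Stein space of dimension $d$, and let $A,B:X\to\Mat_n$ be locally holomorphically similar. Then
\begin{equation}\label{bound}
\sigma(A,B)\le \min\big(\lfloor d/2\rfloor+1,\;n^2\big).
\end{equation}
Moreover, there are $\lfloor d/2\rfloor+1$ holomorphic intertwiners on $X$ such that at every point at least one of them is invertible.
\end{thm}

\begin{cor}\label{summand}
With $k$ the right hand side of \eqref{bound}, $B$ is a direct summand of $k$ copies of $A$. That is, there are holomorphic $H_j,T_j:X\to\Mat_n$ with $H_jB=AH_j$, $T_jA=BT_j$ and $T_1H_1+\dots+T_kH_k=I$.
\end{cor}

The bound is exact for every pair $(d,n)$, and no Stein space allows a better bound independent of $n$.

\begin{thm}\label{sharp}
{\em (i)} For all $d\ge0$ and $n\ge1$, equality holds in \eqref{bound} for some locally holomorphically similar $A,B:X\to\Mat_n$ on some $d$-dimensional Stein manifold $X$.

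{\em (ii)} If $X$ is any Stein space, $2m\le\dim X$ and $2^m\le n$, then there are locally holomorphically similar $A,B:X\to\Mat_n$ with $\sigma(A,B)\ge m+1$.
\end{thm}

In these examples, any smaller number of intertwiners, even continuous ones, have a common kernel vector at some point. So Corollary \ref{summand} is sharp as well. The case $m=1$ gives the converse of Leiterer's theorem.

\begin{cor}
Let $X$ be a Stein space and $n\ge2$. Local holomorphic similarity implies global holomorphic similarity for all maps $X\to\Mat_n$ if and only if $\dim X\le1$.
\end{cor}

On $\C^2$, a counterexample is the pair
\begin{equation}\label{PC}
P(z,w)=\begin{pmatrix}1&z\\ w&-1\end{pmatrix},\qquad
C(z,w)=\begin{pmatrix}0&1+zw\\ 1&0\end{pmatrix}.
\end{equation}
After an affine change of variables it works on every domain in $\C^2$. In particular, the extension of Guralnick's theorem to convex domains in $\C^2$, announced in the introductions of the arXiv versions of \cite{Le2} and \cite{Le3}, does not hold.

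One may still ask when $\sigma(A,B)=1$. In Section \ref{class} we attach to $A$ a sheaf $\Lambda_A$ of finitely generated free abelian groups, together with a homomorphism $\det_*:\Lambda_A\to\Z$. To each $B$ locally holomorphically similar to $A$ we attach a class $c(A,B)\in H^2(X,\Lambda_A)$. Consider the following condition.
\begin{itemize}
\item[(J)] If $\dim_\xi X\ge4$, then every neighborhood of $\xi$ contains a point $\zeta$ such that no block occurs twice in the Jordan form of $A(\zeta)$.
\end{itemize}
It holds for every $A$ if $\dim X\le3$. In any dimension, it holds if $X$ is irreducible and $A$ has $n$ distinct eigenvalues at one point.

\begin{thm}\label{classification}
Let $X$ be a Stein space, let $A:X\to\Mat_n$ be holomorphic and satisfy {\em (J)}, and let $B,B'$ be locally holomorphically similar to $A$.

{\em (i)} $B$ and $B'$ are holomorphically similar on $X$ if and only if $c(A,B)=c(A,B')$. In particular, $A$ and $B$ are so if and only if $c(A,B)=0$.

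{\em (ii)} If $\dim X\le3$, the classes of the form $c(A,B)$ are exactly those in the kernel of $\det_*:H^2(X,\Lambda_A)\to H^2(X,\Z)$.
\end{thm}

Up to dimension three this is a complete classification of the matrices locally similar to a given one. The range of dimensions cannot be enlarged.

\begin{thm}\label{four}
On every Stein space of dimension at least $4$ there are locally holomorphically similar $8\times8$ matrices $A,B$ with $c(A,B)=0$ which are not globally similar, even continuously.
\end{thm}

As in \cite{Le1}, we use only those values of the commutant which are attained by local holomorphic sections, and we use an Oka principle to pass to topology. We work with Forstneri\v c's principle for stratified bundles \cite{Fc1}. The halving of the dimension in \eqref{bound} parallels the theorem of Forster and Ramspott on generators of vector bundles \cite{FR2}, and the topological estimate behind it is of the kind introduced by Schwarz \cite{Sz}. For normal matrices with simple eigenvalues at every point, Friedman and Park \cite{FP} found a complete obstruction to unitary equivalence in twisted second cohomology. The class $c(A,B)$ is an analogue which allows eigenvalues to collide, Jordan forms to jump and commutants to be noncommutative.

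\section{Notations}\label{notations}

We write $\GL_n$ for the invertible elements of $\Mat_n$, and $\Phi^*$ for the conjugate transpose of $\Phi$. A {\bf stratification} of $X$ is a chain $X=X_0\supseteq X_1\supseteq\dots\supseteq X_\ell=\emptyset$ of closed analytic sets whose differences $X_\nu\setminus X_{\nu+1}$ are smooth and pure-dimensional. The connected components of the differences are the {\bf strata}.

Let $A:X\to\Mat_n$ be holomorphic. The holomorphic matrices commuting with $A$ form a coherent sheaf of algebras $\cR$. Its sheaf of units, denoted by $\mathcal O^{\mathrm{GCom\,}A}$ in \cite{Le1}, will be called $\cG$. Put
\[
R_\xi=\{h(\xi)\mid h\in\cR_\xi\},\qquad G_\xi=R_\xi\cap\GL_n ,
\]
and let $R,G\subseteq X\times\Mat_n$ be the sets with these fibers. Then $R_\xi$ is a subalgebra of $\Mat_n$ containing $I$, and $G_\xi$ is its group of units. This group is connected, being the complement of a hypersurface in $R_\xi$.

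Two $\cG$-cocycles $f,g$ on a covering $\{U_i\}$ are equivalent if $f_{ij}=h_ig_{ij}h_j^{-1}$ with $h_i\in\cG(U_i)$. Passing to refinements gives the set $H^1(X,\cG)$. Given any $f$ and $g$, glue the sets $U_i\times\Mat_n$ by
\[
\Phi_i=f_{ij}\Phi_jg_{ij}^{-1}
\]
to a holomorphic vector bundle $\E$. The transition maps preserve $G$ and $R$, which therefore define subsets $V^\times\subseteq V\subseteq\E$. We call $V$ the {\bf twist} of $R$ by $(f,g)$. Its holomorphic sections form a coherent sheaf, locally isomorphic to $\cR$. The holomorphic sections of $V^\times$ are the equivalences between $f$ and $g$.

Suppose $B=K_i^{-1}AK_i$ on $U_i$, with $K_i:U_i\to\GL_n$ holomorphic. Then $g_{ij}=K_iK_j^{-1}$ is a $\cG$-cocycle, the {\bf cocycle of $B$}. For the twist by $(I,g)$, the maps $\Phi_i\mapsto\Phi_iK_i$ identify $\E$ with $X\times\Mat_n$, and the holomorphic sections of $V$ with the holomorphic intertwiners.

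Two such matrices $B,B'$ are holomorphically similar on $X$ if and only if their cocycles are equivalent. Indeed, equivalences $\{h_i\}$ correspond to global similarities $K_i^{-1}h_iK_i'$. Also, a $\cG$-cocycle is the cocycle of some $B$ if and only if it is trivial as a holomorphic $\GL_n$-cocycle.

\section{The values of the holomorphic commutant}

In this section $X$ is Stein, $A:X\to\Mat_n$ is holomorphic, and $V\subseteq\E$ is a twist of $R$.

\begin{lem}\label{generators}
There are $N$ and a holomorphic bundle map $\Gamma:X\times\C^N\to\E$ with $\im\Gamma(\xi)=V_\xi$ for all $\xi\in X$.
\end{lem}

\begin{proof}
We show by induction on $\dim Y$ that, for each closed analytic $Y\subseteq X$, finitely many global holomorphic sections of $V$ span $V_\xi$ for all $\xi\in Y$. On each irreducible component $Y_\alpha$ choose a point $\xi_\alpha$ where $\dim V_\xi$ takes its maximum $r_\alpha$ on $Y_\alpha$. These points form a closed discrete set. By Cartan's Theorem B, there are $n^2$ global sections which span every $V_{\xi_\alpha}$. On $Y_\alpha$ they span $V$ outside the proper analytic subset where their rank is less than $r_\alpha$. Apply the induction hypothesis to the union of these subsets.
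\end{proof}

\begin{lem}\label{strat}
There is a stratification of $X$ with the following property. Each point $\xi$ has a neighborhood $U$ in its stratum such that $R|_U$ is a holomorphic vector bundle, and there is an isomorphism of holomorphic vector bundles
\[
R|_U\cong U\times\big(\Mat_{m_1}\times\dots\times\Mat_{m_r}\times\C^p\big)
\]
which maps $G|_U$ onto $U\times\big(\GL_{m_1}\times\dots\times\GL_{m_r}\times\C^p\big)$. Here $\prod\Mat_{m_\nu}$ is the quotient of $R_\xi$ by its radical.
\end{lem}

\begin{proof}
Let $\Gamma_1,\dots,\Gamma_N$ be sections spanning $R$ (Lemma \ref{generators}). Define $X_{\nu+1}$ as the union of the following subsets of $X_\nu$: the singular locus, the irreducible components of non-maximal dimension, and the points of the other components where the rank of $(\Gamma_1,\dots,\Gamma_N)$ or of the matrix $(\tr\Gamma_i\Gamma_j)$ is below its maximum on that component.

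The radical $J_\xi$ of $R_\xi$ is the kernel of the form $\tr(ab)$. Indeed, this kernel is an ideal, its elements satisfy $\tr a^k=0$ for all $k\ge1$, and it contains every nilpotent ideal. Hence, over a stratum, $J\subseteq R$ are holomorphic vector bundles, and $Q=R/J$ is a holomorphic family of semisimple algebras. An element of $R$ is invertible if and only if its class in $Q$ is. So it suffices to show that $Q$ is locally trivial as a family of algebras.

Write $Q_\xi=\prod\Mat_{m_\nu}$. Choose a local holomorphic section of $Q$ whose value at $\xi$ is diagonal, with all diagonal entries distinct. Its Riesz projections are holomorphic, mutually orthogonal idempotents $e_i$ with sum $1$. Near $\xi$, the space $e_iQe_j$ has constant dimension: $1$ if $i,j$ belong to the same factor, and $0$ otherwise. In a factor with first index $1$, choose holomorphic generators $e_{1i}$ of $e_1Qe_i$ and $e_{i1}$ of $e_iQe_1$. Near $\xi$ they can be normalized so that $e_{11}=e_1$ and $e_{1i}e_{i1}=e_1$. The products $e_{i1}e_{1j}$, taken for all factors, form a frame of $Q$ consisting of matrix units.
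\end{proof}

We fix this stratification. Over a stratum, the map $\Gamma$ of Lemma \ref{generators} is a surjection of vector bundles, so it splits locally. Hence, locally on a stratum, there are linear coordinates $t=(t_1,\dots,t_r,t')\in\prod\Mat_{m_\nu}\times\C^{p'}$ on $\C^N$, depending holomorphically on $\xi$, in which
\begin{equation}\label{D}
\Gamma(\xi)t\notin V^\times\quad\Longleftrightarrow\quad t\in D:=\{\det t_1\cdots\det t_r=0\}.
\end{equation}

\begin{lem}\label{J}
If $A$ satisfies {\em (J)}, then $m_1=\dots=m_r=1$ on each stratum of dimension at least $4$.
\end{lem}

\begin{proof}
Suppose $m_1\ge2$ at $\xi$. Choose $a\in\cR_\xi$ such that the class of $a(\xi)$ in $R_\xi/J_\xi$ is diagonal with distinct entries. Let $e_1,e_2\in\cR_\xi$ be the Riesz projections of $a$ belonging to two entries of the first factor. Choose $u\in e_1\cR_\xi e_2$ and $v\in e_2\cR_\xi e_1$ whose values at $\xi$ lift the corresponding off-diagonal matrix units. Then $uv-e_1$ and $vu-e_2$ are nilpotent at $\xi$. So $u(\zeta)$ maps $\im e_2(\zeta)$ isomorphically onto $\im e_1(\zeta)$ for all $\zeta\in X$ near $\xi$. Thus $A(\zeta)$ has two similar direct summands, and hence a repeated Jordan block. By (J), $\dim_\xi X\le3$.
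\end{proof}

\begin{lem}\label{michael}
Let $T$ be metrizable, $T'\subseteq T$ closed and $\varphi:T\to X$ continuous. Every continuous lifting $T'\to V^\times$ of $\varphi|_{T'}$ extends to a continuous lifting of $\varphi$ on a neighborhood of $T'$.
\end{lem}

\begin{proof}
The family of linear spaces $t\mapsto V_{\varphi(t)}$ is lower semicontinuous. Michael's selection theorem \cite[Theorem 3.2$''$]{Mi}, applied in local trivializations and combined with a partition of unity, extends the given map to a lifting $T\to V$. Its values are invertible near $T'$.
\end{proof}

\section{Existence of continuous and holomorphic sections}

We use two known theorems. The first is a special case of Forstneri\v c's Oka principle \cite[Theorem 1.4 (A) and Corollary 1.6]{Fc1}. Both kinds of fibers below are elliptic in the sense of Gromov \cite{Gro}.

\begin{prop}\label{oka}
Let $X$ be a stratified Stein space and $Z\subseteq X\times\C^N$ open. Suppose that, over each stratum, $Z$ is a holomorphic fiber bundle whose fiber is a connected complex Lie group or the complement in $\C^N$ of an algebraic set of codimension at least $2$. Then every continuous section of $Z\to X$ is homotopic to a holomorphic one.
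\end{prop}

The second is the Artin vanishing theorem for Stein spaces. See \cite[Theorem 10.3.8]{KS}, \cite[Corollary 6.1.2]{Sch}, or \cite[Proposition 2.2]{Be} for this formulation.

\begin{prop}\label{artin}
Let $Y$ be a Stein space, and let $\mathcal F$ be a sheaf of abelian groups which is locally constant on the strata of a stratification. Then $H^q(Y,\mathcal F)=0$ for $q>\dim Y$.
\end{prop}

Existence theorems like the next one are given for holomorphic submersions in \cite[\S7]{Fc1}. We shall need total spaces which may fail to be Hausdorff, so we include a proof.

\begin{lem}\label{top}
Let $X$ be a stratified Stein space, and let $Z\to X$ be a continuous map of topological spaces with the following properties.
\begin{itemize}
\item[(a)] Every continuous section over a closed subset of $X$ extends continuously to a neighborhood.
\item[(b)] Over each stratum $S$, $Z$ is a locally trivial bundle. Its fiber $F$ is nonempty and path connected, is simply connected or a topological group, and satisfies $\pi_j(F)=0$ for $1\le j<\dim_\C S$.
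\end{itemize}
Then $Z\to X$ has a continuous section.
\end{lem}

\begin{proof}
We extend a given section $h$ from $X_{\nu+1}$ to $X_\nu$. By (a), $h$ is defined near $X_{\nu+1}$. The closures of the strata in $X_\nu\setminus X_{\nu+1}$ are irreducible components of $X_\nu$, and they meet only inside $X_{\nu+1}$. So it suffices to treat one of them, $Y=\overline S$. It is a Stein space of dimension $e=\dim_\C S$. We seek a section over $S$ which agrees with $h$ near the analytic set $Y'=Y\setminus S$.

Fix a metric on $Y$. Triangulate the manifold $S$ so finely that the diameter of each closed simplex is at most its distance from $Y'$. Call a subcomplex $K\subseteq S$ a \emph{collar} if $Y'\cup K$ is a neighborhood of $Y'$. By the choice of triangulation, the closed sets $Y'\cup K$ form a neighborhood basis of $Y'$.

Let $\Pi$ be a local system on $S$, and let $\mathcal F$ be its extension by zero to $Y$. Then $\varinjlim_K H^q(Y'\cup K,\mathcal F)=H^q(Y',\mathcal F)=0$ for all $q$, see \cite[II.4.11]{Go}. Excision and Proposition \ref{artin} give
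\begin{equation}\label{lim}
\varinjlim_K H^q(S,K;\Pi)=H^q(Y,\mathcal F)=0\qquad\text{for } q>e .
\end{equation}

Now apply obstruction theory \cite[Part III]{St}. By (b), $\pi_1(F)$ acts trivially on all $\pi_j(F)$, so the homotopy groups of the fibers form local systems $\Pi_j$ on $S$. Since $F$ is path connected, $h$ extends from a small collar over the $1$-skeleton.

Suppose it has been extended from a collar $K$ over the $j$-skeleton. The obstruction cocycle lies in $C^{j+1}(S,K;\Pi_j)$. For $j<e$ this group is zero. For $j\ge e$, \eqref{lim} shows that the cocycle is a coboundary relative to a smaller collar $K'$. After a modification on the $j$-cells outside $K'$, the section then extends over the $(j+1)$-skeleton. The process ends after at most $2e$ steps.
\end{proof}

The following consequence of Proposition \ref{oka} is a form of the Oka principle of Forster and Ramspott \cite{FR1} used in \cite{Le1}.

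\begin{lem}\label{okaV}
If $X$ is Stein and $V$ is a twist of $R$, then every continuous section $h$ of $V^\times$ is homotopic, through sections of $V^\times$, to a holomorphic one.
\end{lem}

\begin{proof}
For each $\xi$ choose $t_\xi\in\C^N$ with $\Gamma(\xi)t_\xi=h(\xi)$. Patch these constants by a sufficiently fine partition of unity. This gives a continuous $t:X\to\C^N$ such that the segment from $h(\xi)$ to $\Gamma(\xi)t(\xi)$ lies in $V^\times$ for all $\xi$. By \eqref{D}, Proposition \ref{oka} applies to the open set $\Gamma^{-1}(V^\times)$, whose fibers are the groups $\prod\GL_{m_\nu}\times\C^{p'}$. Deform $t$ to a holomorphic section of this set and apply $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{summand}}

Let $V\subseteq X\times\Mat_n$ be the twist whose holomorphic sections are the holomorphic intertwiners, and let $\Gamma$ be as in Lemma \ref{generators}.

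\smallskip
\emph{The bound $\lfloor d/2\rfloor+1$.} Put $k=\lfloor d/2\rfloor+1$ and
\[
Z=\big\{(\xi,t^1,\dots,t^k)\in X\times(\C^N)^k\;\big|\;\Gamma(\xi)t^j\text{ is invertible for some }j\big\}.
\]
This set is open, so it satisfies condition (a) of Lemma \ref{top} by Tietze's theorem. By \eqref{D}, over each stratum it is a holomorphic bundle with fiber $(\C^N)^k\setminus D^k$.

For $k=1$ the fiber is a connected complex Lie group. For $k\ge2$ it is the complement of an algebraic set of codimension $k$, and so it is $(2k-2)$-connected by general position. Since $2k-2\ge d-1$, condition (b) holds in both cases. Lemma \ref{top} gives a continuous section of $Z$, and Proposition \ref{oka} gives a holomorphic one, $(t^1,\dots,t^k)$. At each point, one of the intertwiners $H_j=\Gamma t^j$ is invertible.

\smallskip
\emph{The bound $n^2$.} If $n=1$, then $A=B$. Let $n\ge2$, put $k=n^2$, and let $Z'$ be the open set of all $(\xi,t^1,\dots,t^k)$ such that the span of the $\Gamma(\xi)t^j$ contains an invertible matrix. By \eqref{D}, over each stratum $Z'$ is a holomorphic bundle. Its fiber is the complement of the set of $k$-tuples whose span lies in $D$. This set is algebraic and contained in $D^k$, so its codimension is at least $k\ge2$.

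A continuous section of $Z'$ can be written down. Let $\Phi_1,\dots,\Phi_k$ be a basis of $\Mat_n$, and let $\Gamma(\xi)^*:\Mat_n\to\C^N$ be the adjoint of $\Gamma(\xi)$ for the standard Hermitian products. Put $t^j(\xi)=\Gamma(\xi)^*\Phi_j$. The matrices $\Gamma(\xi)t^j(\xi)$ span
\[
\im\Gamma(\xi)\Gamma(\xi)^*=\im\Gamma(\xi)=V_\xi,
\]
which contains an invertible matrix. Proposition \ref{oka} yields a holomorphic section of $Z'$. Hence $\sigma(A,B)\le n^2$. \qed

\smallskip
\emph{Proof of Corollary \ref{summand}.} Take $H_1,\dots,H_k$ as in the definition of $\sigma(A,B)$, adding zeros if necessary. Let $\mathcal T$ be the coherent sheaf of holomorphic solutions of $TA=BT$. The map $(T_j)\mapsto\sum T_jH_j$ goes from $\mathcal T^k$ to the holomorphic commutant of $B$. It is surjective on stalks: if $H=\sum c_jH_j$ is invertible at $\xi$, then a germ $\Theta$ is the image of $(c_j\Theta H^{-1})_j$. By Theorem B, $I$ is the image of a global section. \qed

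\begin{rem}
The proof uses only that $\cR$ is a coherent subalgebra, so it also applies to the simultaneous similarity of finite families of matrices. The last assertion of Theorem \ref{main} is sharp for $d<2n^2$, by Theorem \ref{sharp} (i). For larger $d$ we do not decide whether $n^2$ intertwiners suffice for that stronger assertion.
\end{rem}

\section{The class $c(A,B)$ and proof of Theorem \ref{classification}}\label{class}

Let $X$ be Stein. Denote by $\wt G_\xi$ the universal covering group of $G_\xi$, realized by homotopy classes of paths starting at $I$. Let $\wt G$ be the disjoint union of these groups, and let $q:\wt G\to G$ be the endpoint map. A map from a metrizable space $T$ to $\wt G$ is called {\bf regular} if it is locally of the form
\[
t\mapsto[\gamma(t,\cdot)]\in\wt G_{\varphi(t)},
\]
where $\varphi$ and $\gamma$ are continuous, $\gamma(t,s)\in G_{\varphi(t)}$ for $0\le s\le1$, and $\gamma(t,0)=I$.

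\begin{lem}\label{cover}
There is a topology on $\wt G$ for which $q$ is a local homeomorphism and the continuous maps from metrizable spaces to $\wt G$ are exactly the regular ones. Over each stratum, $\wt G$ is a locally trivial bundle with fiber $\wt G_\xi$.
\end{lem}

\begin{proof}
We make two observations.

(1) Each point of $\wt G$, say over $g_0\in G$, lies on a regular section of $q$ defined near $g_0$. To see this, apply Lemma \ref{michael} to $G\times[0,1]$ and its closed subset $(G\times\{0,1\})\cup(\{g_0\}\times[0,1])$. The prescribed values are $I$ at $(g,0)$, $g$ at $(g,1)$, and a representing path over $g_0$.

(2) Two regular maps on $T$ which have the same projection to $G$ and agree at $t_0$ agree near $t_0$. Here we apply Lemma \ref{michael} to $T\times[0,1]^2$ and $(T\times\partial[0,1]^2)\cup(\{t_0\}\times[0,1]^2)$. It extends a homotopy with fixed endpoints at $t_0$ to nearby parameters.

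By (1) and (2), the images of the regular sections of $q$ over open subsets of $G$ are a basis of a topology with the first two properties.

Finally, let $U$ be a small ball around $\xi$ in a stratum, so that $G|_U\cong U\times G_\xi$. Lift the unit section to $U\times\wt G_\xi$, and lift paths starting from there. This gives a continuous bijection $\wt G|_U\to U\times\wt G_\xi$ over $G|_U$. Both spaces are locally homeomorphic to $G|_U$ under their projections, so the bijection is a homeomorphism.
\end{proof}

Fiberwise products and inverses of regular maps are regular. Hence the continuous sections of $\wt G\to X$ form a sheaf of groups, and multiplication by such a section is continuous.

\begin{defn}
Let $\wt\cG$ be the sheaf of continuous sections of $\wt G$ whose projection to $G$ is holomorphic. Let $\Lambda_A$ be the subsheaf of sections with projection $I$. Its stalk at $\xi$ is $\pi_1(G_\xi)\cong\Z^r$, with $r$ as in Lemma \ref{strat}. We have a central extension
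\[
1\longrightarrow\Lambda_A\longrightarrow\wt\cG\longrightarrow\cG\longrightarrow1 .
\]
Let $c:H^1(X,\cG)\to H^2(X,\Lambda_A)$ be its connecting map (see \cite{Gi}). Explicitly, after a refinement one lifts a cocycle $f$ to $\wt f_{ij}\in\wt\cG(U_i\cap U_j)$, and $c(f)$ is the \v Cech class of
\[
(\delta\wt f)_{ijk}=\wt f_{ij}\wt f_{jk}\wt f_{ik}^{-1}.
\]
We define $c(A,B)$ as the image under $c$ of the cocycle of $B$. The homomorphism $\det_*:\Lambda_A\to\Z$ is induced by $\det:G_\xi\to\C^*$.
\end{defn}

\begin{prop}\label{key}
Let $X$ be Stein and let $A$ satisfy {\em (J)}. Let $\wt f,\wt g$ be $1$-cochains of $\wt\cG$ on a covering $\{U_i\}$ such that $\delta\wt f=\delta\wt g$ has values in $\Lambda_A$. Then there are $\wt h_i\in\wt\cG(U_i)$ with $\wt f_{ij}=\wt h_i\wt g_{ij}\wt h_j^{-1}$.
\end{prop}

\begin{proof}
The projections $f,g$ are $\cG$-cocycles; let $V$ be the twist by $(f,g)$. Since $\delta\wt f=\delta\wt g$ is central, the maps $\gamma\mapsto\wt f_{ij}\gamma\wt g_{ij}^{-1}$ satisfy the cocycle condition. They glue the spaces $\wt G|_{U_i}$ to a space $\wt V$ with a local homeomorphism $q:\wt V\to V^\times$. We need a continuous section of $\wt V\to X$ whose projection is holomorphic.

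We check the conditions of Lemma \ref{top}. Let a section over a closed set be given. By Lemma \ref{michael}, its projection extends to a section of $V^\times$ over an open neighborhood. The pullback of $q$ by this extension is an \'etal\'e space over that neighborhood. Sections of an \'etal\'e space over a closed subset of a paracompact space extend to a neighborhood \cite[II.3.3]{Go}. This proves (a).

By Lemmas \ref{strat} and \ref{cover}, over each stratum $\wt V$ is a bundle with fiber
\[
\prod_{\nu=1}^r\big(\mathrm{SL}(m_\nu,\C)\times\C\big)\times\C^p .
\]
This space is $2$-connected, which is enough for strata of dimension at most $3$. On the other strata it is contractible, by Lemma \ref{J}. This proves (b), so $\wt V$ has a continuous section $\wt h$.

By Lemma \ref{okaV}, there is a homotopy $h_s$ of sections of $V^\times$ from $h_0=q\wt h$ to a holomorphic $h_1$. For each $\xi$, lift the path $s\mapsto h_s(\xi)$ to the covering space $\wt V_\xi$, starting at $\wt h(\xi)$. The endpoints form a section over $h_1$. In each chart it is regular, because it is represented by a concatenation of two continuous families of paths. Its components in the charts are the required $\wt h_i$.
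\end{proof}

For $\dim X=1$ we have $H^2(X,\Lambda_A)=0$ by Proposition \ref{artin}. So the next theorem contains the vanishing theorem $H^1(X,\cG)=0$ of \cite{Le1}.

\begin{thm}\label{H1}
If $X$ is Stein and $A$ satisfies {\em (J)}, then $c:H^1(X,\cG)\to H^2(X,\Lambda_A)$ is bijective.
\end{thm}

\begin{proof}
Suppose $c(f)=c(g)$. After refining the covering and multiplying $\wt g$ by a $\Lambda_A$-cochain, we have $\delta\wt f=\delta\wt g$. By Proposition \ref{key}, $f$ and $g$ are equivalent.

For surjectivity, let $a$ be a $2$-cocycle of $\Lambda_A$ on a covering $\{U_i\}$. We use twisted torsors, as in \cite{Gi}. An \emph{$a$-torsor} on an open set $W$ is a family of right $\wt\cG$-torsors $\mathcal P_i$ on $W\cap U_i$, together with isomorphisms $\varphi_{ij}:\mathcal P_j\to\mathcal P_i$ on the overlaps such that $\varphi_{ij}\varphi_{jk}=a_{ijk}\varphi_{ik}$. Isomorphisms of $a$-torsors are families of isomorphisms commuting with the $\varphi_{ij}$, and $a$-torsors can be glued along them.

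On a refinement which trivializes the $\mathcal P_i$, the $\varphi_{ij}$ become a cochain $\wt f$ with $\delta\wt f$ induced by $a$. So it suffices to find an $a$-torsor on $X$. We have two facts.
\begin{itemize}
\item[(1)] If $W\subseteq U_l$, there is an $a$-torsor on $W$: take trivial $\mathcal P_i$ and $\varphi_{ij}=a_{ijl}$.
\item[(2)] If $W$ is Stein, any two $a$-torsors on $W$ are isomorphic. This is Proposition \ref{key} on $W$, applied on a common trivializing refinement. Note that (J) passes to open subsets.
\end{itemize}

Take a proper injective holomorphic map $F:X\to\C^\ell$ \cite{Na}. A \emph{box} is a product of bounded open intervals in $\R^{2\ell}=\C^\ell$. The preimage of a box under $F$ is Stein. Call a box \emph{good} if its preimage carries an $a$-torsor. By (2), the union of two good boxes is good whenever their intersection is a box and their union is a box.

If some box were not good, we could cover it by two overlapping boxes, obtained by shortening its longest side to two thirds, and one of these would not be good. Iterating, we would find arbitrarily small boxes inside the first one which are not good. This contradicts (1) and Lebesgue's covering lemma, since $F$ is a homeomorphism onto a closed set. Hence all boxes are good.

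Finally, exhaust $\C^\ell$ by an increasing sequence of boxes and choose an $a$-torsor over each preimage. By (2), each is isomorphic to the restriction of the next. They glue to an $a$-torsor on $X$.
\end{proof}

\emph{Proof of Theorem \ref{classification}.} Part (i) follows from the injectivity of $c$ and the last paragraph of Section \ref{notations}.

Let $\dim X\le3$. For the zero matrix we have $G_\xi=\GL_n$ and $\Lambda_0=\Z$. By Theorem \ref{H1}, a holomorphic $\GL_n$-cocycle is trivial if and only if its class in $H^2(X,\Z)$ vanishes. The inclusion $G\subseteq X\times\GL_n$ induces $\det_*$ and is compatible with the connecting maps. So a $\cG$-cocycle $f$ is the cocycle of some $B$ if and only if $\det_*c(f)=0$. Now (ii) follows from the surjectivity of $c$. \qed

\begin{ex}
Suppose every $A(\xi)$ has a cyclic vector. Then $R_\xi=\C[A(\xi)]$, and $\pi_1(G_\xi)$ has as a basis the loops $\exp(2\pi i s e_\lambda)$, where $e_\lambda$ runs through the Riesz projections of $A(\xi)$. Hence $\Lambda_A$ is the direct image of $\Z$ from the spectral variety $Y=\{(\xi,\lambda)\mid\det(\lambda I-A(\xi))=0\}$, and $H^2(X,\Lambda_A)=H^2(Y,\Z)$.

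For the matrix $P$ in \eqref{PC}, $Y=\{\lambda^2-zw=1\}$ is homotopy equivalent to the $2$-sphere. So the matrices on $\C^2$ which are locally holomorphically similar to $P$ fall into infinitely many global classes, indexed by $\Z$.
\end{ex}

\section{Counterexamples on arbitrary Stein spaces}

Let $P$ and $C$ be as in \eqref{PC}. No value of $P$ is scalar, so near each point there is a constant cyclic vector $v$. Since $P^2=(1+zw)I$, the matrix $H$ with columns $v,Pv$ satisfies $HC=PH$. Thus $P$ and $C$ are locally holomorphically similar.

Let $\Sp=\{(z,\lambda)\in\C\times\R\mid |z|^2+\lambda^2=1\}$, and pull back $P$ and $C$ to $\Sp$ by setting $w=-\bar z$. Then $\lambda$ is an eigenvalue of both. The eigenline of $C$ is spanned by $(\lambda,1)^{\mathrm t}$, so these lines form a trivial bundle.

The eigenlines of $P$ form a line bundle $L$ with the section $(1+\lambda,-\bar z)^{\mathrm t}$. This section vanishes only at $(0,-1)$. Near that point it equals $\bar z/(1-\lambda)$ times the frame $(z,\lambda-1)^{\mathrm t}$. Hence $c_1(L)$ generates $H^2(\Sp,\Z)$.

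We write $P_j,C_j$ for these matrices in variables $(z_j,w_j)$. Let $L_j$ be the pullback of $L$ from the $j$-th factor of $\Sp^m=\Sp\times\dots\times\Sp$, and let $x_j=c_1(L_j)$. Put $\Phi\boxplus\Psi=\Phi\otimes I+I\otimes\Psi$.

If $X$ is Stein and $\dim X\ge2m$, there is a holomorphic map $X\to\C^{2m}$ which is a submersion at some smooth point and sends this point to $0$. After multiplication by a large constant, it has a continuous right inverse over the closed unit polydisc. We use this map to regard $P_j,C_j$ as matrices on $X$. Continuous intertwiners on $X$ then pull back to $\Sp^m$.

\smallskip
\emph{Proof of Theorem \ref{sharp}} (ii). We may assume $m\ge1$. Let
\[
A=P_1\boxplus\dots\boxplus P_m,\qquad B=C_1\boxplus\dots\boxplus C_m .
\]
If $n>2^m$, add the block $(m+1)I_{n-2^m}$ to both. Tensor products of local similarities show that $A$ and $B$ are locally holomorphically similar.

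On $\Sp^m$, the vector $u=(\lambda_1,1)^{\mathrm t}\otimes\dots\otimes(\lambda_m,1)^{\mathrm t}$ is a nowhere vanishing eigenvector of $B$ for the eigenvalue $\lambda_1+\dots+\lambda_m$. On a dense subset the $2^m$ numbers $\pm\lambda_1\pm\dots\pm\lambda_m$ are distinct. There the corresponding eigenspace of $A$ is $L'=L_1\otimes\dots\otimes L_m$. By continuity, $Hu$ is a section of $L'$ on all of $\Sp^m$, for each continuous intertwiner $H$.

Suppose $H_1,\dots,H_k$ are continuous intertwiners which have no common kernel vector at any point. Then $(H_1u,\dots,H_ku)$ is a nowhere vanishing section of $L'^{\,\oplus k}$, so $c_1(L')^k=0$. But
\[
c_1(L')^m=(x_1+\dots+x_m)^m=m!\,x_1\cdots x_m\ne0 .
\]
Hence $k\ge m+1$. In particular, $\sigma(A,B)\ge m+1$. \qed

\smallskip
\emph{Proof of Theorem \ref{four}.} Take $m=2$ and
\[
A=\diag\big(C_1\boxplus C_2,\;P_1\boxplus P_2\big),\qquad
B=\diag\big(P_1\boxplus C_2,\;C_1\boxplus P_2\big).
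\]
Choose local holomorphic invertible $h_i$ with $h_iP_1=C_1h_i$, and put $f_{ij}=h_ih_j^{-1}$. Then $K_i=\diag(h_i\otimes I,\,h_i^{-1}\otimes I)$ satisfies $K_iB=AK_i$. The cocycle of $B$ is $\theta(f_{ij})$, where
\[
\theta(\Phi)=\theta_1(\Phi)\,\theta_2(\Phi)^{-1},\quad
\theta_1(\Phi)=\diag(\Phi\otimes I,\,I),\quad
\theta_2(\Phi)=\diag(I,\,h_i^{-1}\Phi h_i\otimes I).
\]
The commutant of $C_1(\xi)$ is commutative. Therefore $\theta_2$ does not depend on $i$, and $\theta$ is a fiberwise homomorphism from the family $G$ of $C_1$ to that of $A$. It follows that $c(A,B)=\theta_*c(C_1,P_1)$.

Near a point $\xi$, let $T=h_i\otimes h'$, where $h'$ is holomorphic and invertible with $h'P_2=C_2h'$. The matrix $\left(\begin{smallmatrix}0&T\\T^{-1}&0\end{smallmatrix}\right)$ commutes with $A$ and conjugates $\theta_1$ into $\theta_2$. Its value at $\xi$ lies in the connected group $G_\xi$ of $A$. So $\theta_1$ and $\theta_2$ induce the same map on fundamental groups. Thus $\theta_*=0$ on every stalk, and $c(A,B)=0$.

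Now consider the eigenvalue $\lambda_1+\lambda_2$ on $\Sp\times\Sp$. On a dense subset, the eigenspaces of $B$ and $A$ are the fibers of subbundles isomorphic to $L_1\oplus L_2$ and $\C\oplus(L_1\otimes L_2)$, respectively. A continuous similarity would map the first subbundle onto the second everywhere, by continuity. But their second Chern classes are $x_1x_2\ne0$ and $0$. \qed

\section{An example attaining the bound}

It remains to prove Theorem \ref{sharp} (i). We compare $MM^*$ with $M^*M$ as $M$ runs through a projective space of matrices. To make them locally similar, we first blow up the determinantal ideals, as in the classical construction of complete collineations.

Let $\mathcal A$ be the local integral domain of germs of complex-valued real analytic functions at $0\in\R^\ell$. For a matrix $M$ over $\mathcal A$, let $\mathcal I_j(M)$ be the ideal generated by its $j\times j$ minors.

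\begin{lem}\label{svd}
Let $M$ be an $n\times n$ matrix over $\mathcal A$ such that all $\mathcal I_j(M)$ are principal. Then $HM^*M=MM^*H$ for some matrix $H$ which is invertible over $\mathcal A$.
\end{lem}

\begin{proof}
We use induction on $n$; the case $M=0$ is trivial. Write $M=fM'$, where $f$ generates $\mathcal I_1(M)$. Since $\mathcal I_j(M)=f^j\mathcal I_j(M')$, the matrix $M'$ also satisfies the hypothesis, and a solution $H$ for $M'$ is one for $M$. So we may assume that $M(0)$ has rank $r\ge1$. If $r=n$, take $H=M$.

Otherwise, let $e$ and $e'$ be the Riesz projections of $M^*M$ and $MM^*$ for a small circle around $0$. They are real analytic orthogonal projections of rank $n-r$, and $Me=e'M$. The Gram--Schmidt process gives unitary matrices $U,U'$ over $\mathcal A$ with
\[
M=U'\diag(M_1,M_2)\,U^*,
\]
where $M_1$ has size $r$ and $M_1(0)$ is invertible. The ideals $\mathcal I_j(M_2)=\mathcal I_{r+j}(M)$ are principal. By induction there is a solution $H_2$ for $M_2$. Put $H=U'\diag(M_1,H_2)\,U^*$.
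\end{proof}

\emph{Proof of Theorem \ref{sharp}} (i). Put $m=\min(\lfloor d/2\rfloor,n^2-1)$. We need an example with $\sigma(A,B)\ge m+1$, and we may assume $m\ge1$.

\smallskip
\emph{The construction.} Let $\PP$ be the projective space of $\Mat_n$, of dimension $n^2-1$. Let $\Sigma\subseteq\PP$ be the real algebraic set of all $[M]$ such that $\det M=0$ or $M^*M$ has a multiple eigenvalue. Its real codimension is at least $2$. Indeed, $M\mapsto M^*M$ is a submersion from $\GL_n$ to the Hermitian matrices, among which those with a multiple eigenvalue have codimension $3$ \cite{NW}. By transversality, there is an $m$-dimensional projective subspace $\PP'\subseteq\PP$ in which $\Sigma\cap\PP'$ has real codimension at least $2$.

By Hironaka's theorem \cite{Hi}, there is a modification $\pi:W\to\PP'$, with $W$ a connected compact complex manifold, on which the ideals generated by the $j\times j$ minors are locally principal for all $j$. The real analytic set $\Sigma'=\pi^{-1}(\Sigma)$ has real codimension at least $2$ in $W$, since the exceptional set does.

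Let $L\subseteq W\times\Mat_n$ now denote the pullback of the tautological line bundle. As $\pi$ has degree one,
\begin{equation}\label{chern}
c_1(L)^m\ne0 .
\end{equation}
For a local holomorphic frame $M$ of $L$, set
\[
A=\frac{MM^*}{\tr M^*M},\qquad B=\frac{M^*M}{\tr M^*M}.
\]
These matrices do not depend on the frame, so they are real analytic on $W$. By Lemma \ref{svd}, they are locally similar through real analytic matrices.

Regard $W$ as a real analytic manifold of dimension $2m$. By Grauert's theorem \cite{Gr}, it has a basis of Stein neighborhoods in its complexification. On a small such neighborhood $X'$, the matrices $A,B$ extend holomorphically and are locally holomorphically similar. We pull them back to the $d$-dimensional Stein manifold $X=X'\times\C^{d-2m}$.

\smallskip
\emph{The lower bound.} Let $H_1,\dots,H_k$ be continuous intertwiners on $W$ which have no common kernel vector at any point. We show that $k\ge m+1$.

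For $x\in W$, let $E_x$ and $E'_x$ be the eigenspaces of $B(x)$ and $A(x)$ for their common largest eigenvalue, which is at least $1/n$. Each $H_j(x)$ maps $E_x$ into $E_x'$. The matrix $M(x)$ maps $E_x$ isomorphically onto $E_x'$, and
\[
|M(x)u|^2\ge\tfrac1n\tr\big(M(x)^*M(x)\big)|u|^2\qquad\text{for } u\in E_x .
\]
Outside $\Sigma'$ the two eigenspaces are lines. So there are unique continuous functions $\tau_j$ there with
\[
H_j(x)u=\tau_j(x)M(x)u\qquad\text{for } u\in E_x .
\]
The tuple $(\tau_1M,\dots,\tau_kM)$ does not depend on the frame. It is a section of $L^{\oplus k}$ over $W\setminus\Sigma'$. We claim that it extends to a continuous section over $W$ without zeros.

Fix $x_0\in W$ and a frame $M$ near $x_0$. By the inequality above, $\tau=(\tau_1,\dots,\tau_k)$ is bounded near $x_0$. Let $\tau^0$ be a cluster value of $\tau$ at $x_0$. Passing to a limit of unit eigenvectors, we find a unit vector $u\in E_{x_0}$ with
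\[
H_j(x_0)u=\tau^0_jM(x_0)u\qquad\text{for all } j .
\]
Hence $\tau^0\ne0$. Moreover, $\tau^0_j$ is an eigenvalue of the endomorphism $(M(x_0)|_{E_{x_0}})^{-1}H_j(x_0)$ of $E_{x_0}$. So the cluster set of $\tau$ at $x_0$ is finite.

This set is also nonempty and connected. Indeed, it is the decreasing intersection of the compact sets $\overline{\tau(U\setminus\Sigma')}$, taken over small balls $U$ around $x_0$, and $U\setminus\Sigma'$ is connected because $\Sigma'$ has real codimension at least $2$. Therefore $\tau$ has a nonzero limit at every point, which proves the claim.

It follows that $c_1(L)^k=c_k(L^{\oplus k})=0$. By \eqref{chern}, $k\ge m+1$. Thus $\sigma(A,B)\ge m+1$ on $X$, and Theorem \ref{main} gives equality. \qed

\end{document}
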